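\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper,width=145mm,top=29mm,bottom=29mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\Dperf}{D^{\mathrm{perf}}}
\newcommand{\eps}{\varepsilon}

\title[Cuspidal singularities and Ulrich sheaves]{Categorical resolutions of cuspidal singularities via Ulrich sheaves}
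\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fietz proved that a projective variety of dimension at least two with an $A_2$ singularity has a crepant categorical resolution which is a Verdier localization, and that in even dimensions two $2$-spherical objects generate its kernel. We give a short, self-contained proof. We show that the kernel is defined by an Ulrich vanishing condition and is therefore closed under truncation. This yields both the localization and the generators, and leaves only one $\Ext^1$-group to compute, by linear algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A singular variety may have no crepant resolution even though its derived category has one. Such a categorical resolution is most useful when the singular category can be recovered from it as a quotient by an explicit subcategory. For a surface with an $A_2$ singularity this is classical: one takes the minimal resolution and divides by the sheaves $\cO_{\PP^1}(-1)$ on the two exceptional curves. This paper is about the corresponding statement in higher dimensions.

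Let $X$ be a projective variety. A \emph{categorical resolution} of $D^b(X)$, in the sense of \cite[\S3]{Kuz08a}, consists of an admissible subcategory $\tD$ of the bounded derived category of a smooth projective variety and of functors
\[
\pi_*\colon \tD\to D^b(X),\qquad \pi^*\colon \Dperf(X)\to\tD,
\]
such that $\pi^*$ is left adjoint to $\pi_*$ and the unit $P\to\pi_*\pi^*P$ is invertible for every $P\in\Dperf(X)$. It is \emph{crepant} (also called weakly crepant) if there are natural isomorphisms $\Hom(F,\pi^*P)\cong\Hom(\pi_*F,P)$ for $F\in\tD$ and $P\in\Dperf(X)$. It is a \emph{Verdier localization} if $\tD/\ker(\pi_*)\to D^b(X)$ is an equivalence. An object $\cK\in\tD$ is \emph{$l$-spherical} if $\Ext^\bullet(\cK,\cK)\cong k\oplus k[-l]$ and $\Hom(\cK,-)^\vee\cong\Hom(-,\cK[l])$ as functors on $\tD$. Our aim is a simpler proof of the following result.

\begin{theorem}[{Fietz \cite[Theorem 1.1]{Fie24}}]\label{main}
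Let $X$ be a projective variety with $\dim(X)\geq2$ whose singular locus is one point of type $A_2$. Then $D^b(X)$ has a crepant categorical resolution $\pi_*\colon\tD\to D^b(X)$ which is a Verdier localization. When $\dim(X)$ is even, two $2$-spherical objects $\cK_1,\cK_2$ generate $\ker(\pi_*)$, so that
\[
\tD/\langle\cK_1,\cK_2\rangle\overset{\sim}{\longrightarrow}D^b(X).
\]
\end{theorem}

We also recover Fietz's result in odd dimensions, where the kernel is generated by one object $\cK$ with $\Ext^\bullet(\cK,\cK)\cong k\oplus k[-1]\oplus k[-2]$. In even dimensions the same computation gives $\Ext^\bullet(\cK_1,\cK_2)\cong k[-1]$, as for surfaces. The category $\tD$ and the generators are those of \cite{Fie24}, see Remark~\ref{comparison}.

The proof in \cite{Fie24} is modelled on the nodal case, treated in \cite{CGL23} and \cite{KS23}. Let $\pi\colon\tX\to X$ be the blow-up of the singular point; its exceptional divisor $Y$ is a nodal quadric. That proof obtains $\tD$ from a Lefschetz decomposition of $D^b(Y)$ \cite{Kuz08a}, and the localization from a theorem of Efimov \cite[Theorem 8.22]{Efi20}, \cite[Theorem 5.2]{KS23}. It finds the generators using Kuznetsov's description of $D^b(Y)$ \cite{Kuz08b} and Addington's spinor sheaves \cite{Add11}. To show that they are spherical, it computes the unbounded $\Ext$-algebras of the spinor sheaves on $Y$ and certain modules over them; a second route to these $\Ext$-groups is sketched in \cite[\S3.4]{Fie24}. Since then, the localization property of $D^b(\tX)\to D^b(X)$ has been proved for resolutions with fibers of dimension at most two \cite{SS26} and for klt singularities in characteristic zero \cite{Lan26}. Crossley \cite{Cro26} has computed a matching kernel for a resolution built from Landau--Ginzburg models.

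We use none of these results. Apart from basic coherent cohomology, our inputs are Serre duality, the admissibility of exceptional collections, Beilinson's resolution of the diagonal, and the structure of the Clifford algebra of a nondegenerate form.

The proof rests on one observation. Put $n=\dim(Y)$ and $\cO(1)=\cO_{\tX}(-Y)$. We call a complex $F\in D^-(\tX)$ \emph{Ulrich} if
\begin{equation}\label{ulrich}
\pi_*(F(-i))=0\qquad\text{for }0\leq i\leq n-1.
\end{equation}
For a sheaf $F$ on $Y$, this says that $F(1)$ is an Ulrich sheaf in the usual sense \cite{ES03}. The kernel of $\pi_*\colon\tD\to D^b(X)$ turns out to consist precisely of the bounded Ulrich complexes. To describe them, let $C$ be the $k$-algebra with pairwise anticommuting generators $e_1,\dots,e_n,\eps$ and the further relations $e_i^2=1$, $\eps^2=0$.

\begin{theorem}\label{key}
A complex in $D^-(\tX)$ is Ulrich if and only if all its cohomology sheaves are Ulrich. The category of Ulrich sheaves on $\tX$ is equivalent to the category of finite dimensional $C$-modules.
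\end{theorem}

The argument for the first statement also shows that, for $G\in D^b(X)$, the unbounded complex $\pi^*G$ can be truncated to an object of $\tD$ without changing its pushforward. This gives the localization. By the second statement the simple $C$-modules generate the kernel. They correspond to sheaves on which the Serre functor of $\tD$ acts as $[2]$, so their $\Ext$-groups are determined by $\Hom$ and $\Ext^1$, and these can be computed over $C$.

Several steps have precedents. The description of Ulrich sheaves by a finite projection to $\PP^n$ is due to Eisenbud and Schreyer \cite[Proposition 2.1]{ES03}. Yoshida \cite{Yos25} used it to show that a bounded Ulrich complex on a smooth projective variety has Ulrich cohomology sheaves, and we need a version of this relative to $\pi$. The passage from Ulrich sheaves on a cover of $\PP^n$ to Clifford modules is Van den Bergh's \cite{VdB87}; see also \cite{BEH87}. For contractions with one-dimensional fibers, closure of the kernel under truncation and its use for localization are well known, see \cite[Lemma 3.1]{Bri02}, \cite[Theorem 2.14]{BKS18} and \cite[\S2]{Kuz21}. Our computation of the Serre functor is that of \cite[Lemma 5.10]{KS23} and \cite[\S4]{Fie24}. Our contribution is to identify the kernel by \eqref{ulrich} and to show that this makes the method for one-dimensional fibers work in every dimension.

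\medskip
\paragraph{\textbf{Notations and conventions.}}
As in \cite{Fie24}, the field $k$ is algebraically closed and $\operatorname{char}(k)\neq2$. We write $D^b$ and $D^-$ for the bounded and the bounded above derived category of coherent sheaves, and $\cH^m(F)$ for the cohomology sheaves of a complex $F$. All pullbacks, pushforwards and tensor products are derived. Angle brackets denote the triangulated subcategory generated by a set of objects; direct summands are not added. All $C$-modules are finite dimensional left modules.

\section{Preliminaries}

In this section we describe the blow-up and state the general facts about derived categories that we use.

\subsection{The geometric resolution}
Throughout, $X$ is a projective variety of dimension $n+1\geq2$, smooth outside a point $x$ of type $A_2$. After rescaling the variables in the usual normal form, this means that
\[
\widehat{\cO}_{X,x}\cong k[[t,y_1,\dots,y_n,z]]/(t^2-q-z^3),\qquad q=y_1^2+\dots+y_n^2.
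\]
Near $x$ the variety $X$ is a hypersurface of multiplicity two in a smooth variety of dimension $n+2$. In particular it is Gorenstein, and it is normal because the singularity is isolated. Let $\pi\colon\tX\to X$ be the blow-up of $x$, let $j\colon Y\hookrightarrow\tX$ be the exceptional divisor, and put $\cO(1)=\cO_{\tX}(-Y)$. We also write $\cO_Y(m)$ for $j_*\cO_Y(m)$.

The divisor $Y$ is the projectivized tangent cone $\{t^2=q\}\subset\PP^{n+1}$, and $\cO_Y(1)$ is its hyperplane bundle. Forgetting $t$ defines a finite flat double cover
\[
\rho\colon Y\to\PP^n,\qquad(t:y_1:\dots:y_n:z)\mapsto(y_1:\dots:y_n:z).
\]
As for any quadric, we have $\omega_Y\cong\cO_Y(-n)$, the sheaves $\cO_Y(m)$ with $m\geq0$ have no higher cohomology, and
\begin{equation}\label{quadric}
H^\bullet(Y,\cO_Y)=k,\qquad H^\bullet(Y,\cO_Y(-i))=0\quad\text{for }1\leq i\leq n-1.
\end{equation}

\begin{lemma}\label{blowup}
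The variety $\tX$ is smooth, $\omega_{\tX}\cong(\pi^*\omega_X)(1-n)$, and the unit $\cO_X\to\pi_*\cO_{\tX}$ is an isomorphism.
\end{lemma}

\begin{proof}
The Cartier divisor $Y$ is smooth outside its vertex $(0:\dots:0:1)$, so $\tX$ is smooth outside this point. There, the substitution $t=zt'$, $y_i=zy_i'$ gives the formal equation $t'^2-q(y')-z=0$ for $\tX$, which has a nonzero linear term.

The blow-up of the smooth ambient variety at $x$ has discrepancy $n+1$, and $X$ has multiplicity two. By adjunction, $\pi$ has discrepancy $n-1$.

Normality gives $R^0\pi_*\cO_{\tX}=\cO_X$. For $a>0$ we have $R^a\pi_*\cO(m)=0$ when $m\gg0$, since $\cO(1)$ is $\pi$-ample. Descending induction with the sequences $0\to\cO(m+1)\to\cO(m)\to\cO_Y(m)\to0$ extends this to all $m\geq0$.
\end{proof}

\subsection{Serre duality, exceptional collections and the diagonal}\label{standard}
If $Z$ is a Gorenstein projective scheme of pure dimension $d$, Serre duality provides natural isomorphisms
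\[
\Hom(P,F)^\vee\cong\Hom(F,P\otimes\omega_Z[d]),\qquad P\in\Dperf(Z),\ F\in D^b(Z).
\]

A sequence $E_1,\dots,E_r$ in $D^b(Z)$ is an \emph{exceptional collection} if $\Ext^\bullet(E_a,E_a)=k$ and $\Ext^\bullet(E_a,E_b)=0$ for $a>b$. If $Z$ is smooth and projective, the objects $F$ with $\Ext^\bullet(F,E_a)=0$ for all $a$ then form an admissible subcategory of $D^b(Z)$ \cite{BK90}.

Finally, the diagonal of $\PP^n\times\PP^n$ is resolved by the bundles $\cO(-i)\boxtimes\Omega^i(i)$, $0\leq i\leq n$ \cite{Bei78}. Using this resolution as a Fourier--Mukai kernel over a base $U$, and separating the term $i=0$, gives the following statement.

\begin{lemma}[Beilinson]\label{beilinson}
Let $U$ be a variety, $p\colon\PP^n\times U\to U$ the projection and $E\in D^-(\PP^n\times U)$. The cone of the counit $p^*p_*E\to E$ is an iterated extension of the $n$ objects
\[
p^*p_*(E(-i))\otimes\Omega^i_{\PP^n}(i)[i],\qquad1\leq i\leq n.
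\]
\end{lemma}

\section{Ulrich sheaves and Clifford modules}

In this section we prove Theorem~\ref{key}, which is contained in Propositions~\ref{truncation} and~\ref{clifford}, and we determine the simple $C$-modules.

\subsection{Ulrich complexes and truncation}
We first reduce condition \eqref{ulrich} from complexes to sheaves, and from $\tX$ to $Y$.

\begin{proposition}\label{truncation}
Let $F\in D^-(\tX)$.
\begin{enumerate}[label=\roman*)]
\item The complex $F$ is Ulrich if and only if every $\cH^m(F)$ is Ulrich.
\item If $\pi_*(F(-i))$ is bounded for $0\leq i\leq n-1$, then $\cH^m(F)$ is Ulrich for all $m\ll0$.
\item The Ulrich sheaves on $\tX$ are exactly the sheaves $j_*\cS$, where $\cS$ is a coherent sheaf on $Y$ with $\rho_*\cS\cong W\otimes\cO_{\PP^n}(-1)$ for a vector space $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
If all $\cH^m(F)$ are Ulrich, then so is $F$, by the spectral sequence with terms $R^a\pi_*(\cH^m(F)(-i))$. It converges because only $0\leq a\leq n$ contribute.

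Outside $Y$ the map $\pi$ is an isomorphism. There an Ulrich complex vanishes, and a complex as in ii) is bounded. So for the remaining claims we may work over an affine neighborhood $U$ of $x$; put $\tU=\pi^{-1}(U)$. Choose functions on $U$ that agree with $y_1,\dots,y_n,z$ modulo $\mathfrak m_x^2$. They define $n+1$ sections of $\cO(1)=\mathfrak m_x\cO_{\tU}$ without a common zero on $Y$. Since $\pi$ is proper, after shrinking $U$ they have no common zero on $\tU$. We obtain a morphism over $U$
\[
\varphi\colon\tU\to\PP^n\times U,\qquad\varphi^*\cO(1)=\cO(1),\qquad\varphi|_Y=\rho.
\]
It is proper with finite fibers, hence finite.

Apply Lemma~\ref{beilinson} to $E=\varphi_*(F(1))$, for which $p_*(E(-i))=\pi_*(F(1-i))$. The cone of $p^*p_*E\to E$ is zero if $F$ is Ulrich, and it is bounded under the assumption of ii). Since $p^*$ and $\varphi_*$ are exact on sheaves, we get
\begin{equation}\label{pullback}
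\varphi_*(\cH^m(F)(1))\cong p^*M_m,\qquad M_m=\cH^m(p_*E),
\end{equation}
for all $m$ in the first case and for $m\ll0$ in the second. For these $m$ and for $0\leq i\leq n-1$,
\[
\pi_*(\cH^m(F)(-i))\cong M_m\otimes H^\bullet(\PP^n,\cO(-1-i))=0.
\]
This proves i) and ii).

Now let $\cK$ be an Ulrich sheaf. By \eqref{pullback} we have $\varphi_*(\cK(1))\cong p^*M$ for a coherent sheaf $M$ on $U$. As $U$ is affine and $\varphi$ is finite, $\cK(1)$ is generated by its sections over $\tU$. On the other hand $H^0(\tU,\cK)=0$ by \eqref{ulrich}. Hence the multiplication map
\[
\cK(1)=\cO(-Y)\otimes\cK\longrightarrow\cK
\]
is zero, which means that $\cK=j_*\cS$ for a sheaf $\cS$ on $Y$. The ordinary restriction of $\varphi_*(\cK(1))\cong p^*M$ to $\PP^n\times\{x\}$ reads $\rho_*(\cS(1))\cong(M/\mathfrak m_xM)\otimes\cO_{\PP^n}$. The converse in iii) holds because $\cO_{\PP^n}(-1),\dots,\cO_{\PP^n}(-n)$ have no cohomology.
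\end{proof}

\subsection{Clifford modules}
For a $C$-module $W$, let $\sigma W$ be the module obtained by changing the signs of all the operators $e_1,\dots,e_n,\eps$.

\begin{proposition}\label{clifford}
There is an exact equivalence $W\mapsto\cK_W$ from $C$-modules to Ulrich sheaves on $\tX$. It satisfies
\begin{equation}\label{lowext}
\Ext^a_{\tX}(\cK_W,\cK_{W'})\cong\Ext^a_C(W,W')\qquad\text{for }a=0,1,
\end{equation}
and for every $W$ there is an exact sequence
\begin{equation}\label{syzygy}
0\longrightarrow\cK_{\sigma W}(-1)\longrightarrow W\otimes\cO_Y(-1)\longrightarrow\cK_W\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proof}
We have $\rho_*\cO_Y=\cO\oplus t\,\cO(-1)$ with $t^2=q$. So a coherent sheaf $\cS$ on $Y$ is the same as a coherent sheaf $E=\rho_*\cS$ on $\PP^n$ together with a map $A\colon E(-1)\to E$, the action of $t$, such that $A^2=q$. If $E=W\otimes\cO(-1)$, then $A$ is a matrix of linear forms,
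\[
A=y_1e_1+\dots+y_ne_n+z\eps,\qquad e_1,\dots,e_n,\eps\in\operatorname{End}_k(W).
\]
Comparing coefficients in $A^2=y_1^2+\dots+y_n^2$ gives exactly the relations of $C$. Morphisms between two such sheaves are linear maps commuting with $A$, that is, maps of $C$-modules. By Proposition~\ref{truncation}\,iii), setting $\cK_W=j_*\cS$ defines the equivalence.

A sequence of modules is exact if and only if the corresponding sequence of sheaves is exact. Moreover, by \eqref{ulrich}, any extension of two Ulrich sheaves on $\tX$ is Ulrich. This proves \eqref{lowext}.

The counit $W\otimes\cO_Y(-1)=\rho^*E\to\cS$ pushes forward to the surjection
\[
E\oplus tE(-1)\longrightarrow E,\qquad v+tw\mapsto v+Aw.
\]
The map $w\mapsto tw-Aw$ identifies $E(-1)$ with its kernel. Since $t(tw-Aw)=A^2w-tAw$ is the image of $-Aw$, the element $t$ acts on this kernel by $-A$. This proves \eqref{syzygy}.
\end{proof}

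The quotient $B=C/(\eps)$, which is also the subalgebra generated by $e_1,\dots,e_n$, is the Clifford algebra of a nondegenerate form of rank $n$. It is a matrix algebra over $k$ if $n$ is even, and a product of two matrix algebras if $n$ is odd \cite[Ch.~V, \S2]{Lam05}.

\begin{lemma}\label{simples}
Up to isomorphism, $C$ has one simple module if $n$ is even, and two simple modules, exchanged by $\sigma$, if $n$ is odd. For simple modules $W,W'$ we have
\[
\Ext^1_C(W,W')\cong\Hom_C(\sigma W,W').
\]
\end{lemma}

\begin{proof}
For any module $W$ the subspace $\eps W$ is a submodule. Since $\eps^2=0$, it vanishes if $W$ is simple. So $C$ and $B$ have the same simple modules. For odd $n$ the element $e_1\cdots e_n$ is central and invertible in $B$. It acts on a simple module $W$ by a scalar $\lambda\neq0$ and on $\sigma W$ by $-\lambda$, so $\sigma W\not\cong W$.

An extension of $W$ by $W'$ splits over the semisimple algebra $B$. It is therefore determined by the action of $\eps$, which factors through a linear map $W\to W'$ because $\eps$ kills both modules. The only condition on this map is that it anticommutes with every $e_i$, in other words that it lies in $\Hom_C(\sigma W,W')$.
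\end{proof}

\section{The crepant categorical resolution and its kernel}

In this section we prove Theorem~\ref{main} in three parts: crepancy, localization and sphericalness. We use the category that Kuznetsov's construction \cite[\S4]{Kuz08a} produces in this situation, but define it directly:
\[
\tD=\{F\in D^b(\tX)\mid\Ext^\bullet(F,\cO_Y(-i))=0\text{ for }1\leq i\leq n-1\}.
\]
For $n=1$ this is all of $D^b(\tX)$. For any $F\in D^-(\tX)$, the inclusion $\cO\subset\cO(Y)=\cO(-1)$ induces natural maps
\begin{equation}\label{chain}
\pi_*F\longrightarrow\pi_*(F(-1))\longrightarrow\dots\longrightarrow\pi_*(F(1-n)).
\end{equation}

\begin{lemma}\label{criterion}
An object $F\in D^b(\tX)$ lies in $\tD$ if and only if all the maps \eqref{chain} are isomorphisms. They are also isomorphisms for $F=\pi^*G$ with $G\in D^b(X)$, and the unit $G\to\pi_*\pi^*G$ is an isomorphism.
\end{lemma}

\begin{proof}
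The cone of the $i$-th map is $H^\bullet(Y,(j^*F)(-i))$, supported at $x$. For bounded $F$ the complex $j^*F$ is perfect, since $\tX$ is smooth. Serre duality on $Y$ and adjunction give
\[
H^\bullet(Y,(j^*F)(-i))^\vee\cong\Ext^\bullet_Y(j^*F,\cO_Y(i-n))[n]\cong\Ext^\bullet_{\tX}(F,\cO_Y(i-n))[n].
\]
As $i$ runs through $1,\dots,n-1$, so does $n-i$, and the first claim follows. The other claims hold for $G=\cO_X$ by \eqref{quadric} and Lemma~\ref{blowup}, and hence for every $G$ by the projection formula.
\end{proof}

\begin{theorem}\label{crepant}
The triple $(\tD,\pi_*,\pi^*)$ is a crepant categorical resolution of $D^b(X)$.
\end{theorem}

\begin{proof}
Let $1\leq a\leq b\leq n-1$. The resolution $\cO(1-a)\to\cO(-a)$ of $\cO_Y(-a)$ gives a triangle
\[
\Ext^\bullet_{\tX}(\cO_Y(-a),\cO_Y(-b))\longrightarrow H^\bullet(Y,\cO_Y(a-b))\longrightarrow H^\bullet(Y,\cO_Y(a-b-1)).
\]
By \eqref{quadric} the last term vanishes, and the middle term is $k$ for $a=b$ and zero otherwise. So $\cO_Y(1-n),\dots,\cO_Y(-1)$ is an exceptional collection, and $\tD$ is admissible by Subsection~\ref{standard}. By Lemma~\ref{criterion}, for perfect $P$ we have $\pi^*P\in\tD$ and the unit $P\to\pi_*\pi^*P$ is invertible. Thus $\tD$ is a categorical resolution.

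Let $F\in\tD$. Serre duality on $\tX$, Lemma~\ref{blowup} and Serre duality on $X$ give natural isomorphisms
\begin{align*}
\Hom(F,\pi^*P)^\vee&\cong\Hom(\pi^*P,F\otimes\omega_{\tX}[n+1])\\
&\cong\Hom(P,\pi_*(F(1-n))\otimes\omega_X[n+1])\\
&\cong\Hom(\pi_*(F(1-n)),P)^\vee.
\end{align*}
By Lemma~\ref{criterion} the last space is $\Hom(\pi_*F,P)^\vee$, so the resolution is crepant.
\end{proof}

From now on $\ker(\pi_*)$ denotes the kernel of $\pi_*\colon\tD\to D^b(X)$.

\begin{theorem}\label{localization}
The functor $\pi_*\colon\tD\to D^b(X)$ is a Verdier localization, and
\[
\ker(\pi_*)=\langle\cK_W\mid W\text{ a simple $C$-module}\rangle.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{criterion}, an object of $D^b(\tX)$ lies in $\ker(\pi_*)$ if and only if all terms of \eqref{chain} vanish, that is, if and only if it is Ulrich. Such a complex is an iterated extension of shifts of its cohomology sheaves, which are Ulrich by Proposition~\ref{truncation}. By Proposition~\ref{clifford} these are iterated extensions of sheaves $\cK_W$ with $W$ simple. This describes the kernel. It remains to show that $\overline\pi_*\colon\tD/\ker(\pi_*)\to D^b(X)$ is an equivalence.

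Let $G\in D^b(X)$ and consider the canonical truncation $G_m=\tau^{\geq m}\pi^*G\in D^b(\tX)$. By Lemma~\ref{criterion} we have $\pi_*((\pi^*G)(-i))\cong G$ for $0\leq i\leq n-1$. So $\tau^{<m}\pi^*G$ is Ulrich for all $m\ll0$, by Proposition~\ref{truncation}\,ii) and i). For such $m$ the map $\pi^*G\to G_m$ induces an isomorphism on every term of \eqref{chain}. Hence $G_m\in\tD$, and the composition
\[
u\colon G\longrightarrow\pi_*\pi^*G\longrightarrow\pi_*G_m
\]
is an isomorphism. In particular $\overline\pi_*$ is essentially surjective. Moreover, if $F\in\tD$ has no cohomology in degrees below $m$, truncation and adjunction give a bijection
\begin{equation}\label{adjunction}
\Hom(G_m,F)\cong\Hom(\pi^*G,F)\cong\Hom(G,\pi_*F),\qquad f\mapsto\pi_*f\circ u.
\end{equation}

Now let $F,F'\in\tD$. Take $G=\pi_*F$ and $m$ so small that the above applies to both $F$ and $F'$. Let $s\colon G_m\to F$ correspond to the identity of $G$. Then $\pi_*s=u^{-1}$, so $s$ is invertible in $\tD/\ker(\pi_*)$. By \eqref{adjunction}, every morphism $\pi_*F\to\pi_*F'$ has the form $\pi_*f\circ u=\overline\pi_*(f\circ s^{-1})$, so $\overline\pi_*$ is full. If a morphism $h\colon F\to F'$ in $\tD$ satisfies $\pi_*h=0$, then $h\circ s=0$ by \eqref{adjunction}, so $h$ is zero in the quotient. Every morphism of the quotient is a morphism of $\tD$ composed with an isomorphism, so $\overline\pi_*$ is faithful.
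\end{proof}

\begin{theorem}\label{spherical}
Let $W,W'$ be simple $C$-modules. Then $\Hom(\cK_W,-)^\vee\cong\Hom(-,\cK_W[2])$ as functors on $\tD$, and
\[
\Ext^a(\cK_W,\cK_{W'})\cong
\begin{cases}
k&\text{if }a\in\{0,2\}\text{ and }W'\cong W,\\
k&\text{if }a=1\text{ and }W'\cong\sigma W,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $F\in\tD$ and $1\leq i\leq n-1$. The twist of \eqref{syzygy} by $\cO(1-i)$ has middle term $W\otimes\cO_Y(-i)$, on which $\Ext^\bullet(F,-)$ vanishes. Using these sequences alternately for $W$ and $\sigma W$, we obtain isomorphisms, natural in $F$,
\begin{align*}
\Hom(F,\cK_W[2])&\cong\Hom(F,\cK_{\sigma W}(-1)[3])\cong\cdots\\
&\cong\Hom(F,\cK_{\sigma^{n-1}W}(1-n)[n+1]).
\end{align*}
There are $n-1$ steps, so none if $n=1$. We have $\sigma^{n-1}W\cong W$: for odd $n$ because $\sigma^2$ is the identity, and for even $n$ because there is only one simple module. Since $j^*\omega_{\tX}\cong\cO_Y(1-n)$, Serre duality on $\tX$ identifies the last group with $\Hom(\cK_W,F)^\vee$. This is the first claim.

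In particular $\Ext^a(\cK_W,\cK_{W'})$ is dual to $\Ext^{2-a}(\cK_{W'},\cK_W)$, so it suffices to treat $a\leq1$. For $a<0$ the group vanishes because both objects are sheaves. For $a=0,1$ it is given by \eqref{lowext}, Schur's lemma and Lemma~\ref{simples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{crepant} and~\ref{localization}, the functor $\pi_*\colon\tD\to D^b(X)$ is a crepant categorical resolution and a Verdier localization. If $\dim(X)$ is even, then $n$ is odd, and by Lemma~\ref{simples} the simple modules are $W$ and $\sigma W\not\cong W$. The sheaves $\cK_1=\cK_W$ and $\cK_2=\cK_{\sigma W}$ generate the kernel by Theorem~\ref{localization}, and they are $2$-spherical by Theorem~\ref{spherical}.
\end{proof}

Theorem~\ref{spherical} also gives $\Ext^\bullet(\cK_1,\cK_2)\cong k[-1]$. If $\dim(X)$ is odd, there is a single simple module $W\cong\sigma W$. The kernel is then generated by $\cK=\cK_W$, and $\Ext^\bullet(\cK,\cK)\cong k\oplus k[-1]\oplus k[-2]$, so $\cK$ is not $l$-spherical for any $l$.

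\begin{remark}\label{comparison}
The resolution of \cite[Theorem 4.1]{Fie24} is the left orthogonal of the same exceptional collection, so it equals our $\tD$. The generators agree as well. Each spinor sheaf $\cS$ used there is the cokernel of an injective map $\cO(-2)^N\to\cO(-1)^N$ on $\PP^{n+1}$, with $N=2^{\lfloor n/2\rfloor}$. So $j_*\cS$ is Ulrich, and the corresponding $C$-module has dimension $h^0(\cS(1))=N$. This is the dimension of the simple $B$-modules, so that module is simple.
\end{remark}

\end{document}
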